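\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\OS}{\Omega\Sigma}
\DeclareMathOperator{\Sq}{Sq}

\title[Suspensions of $5$-manifolds]{The Homotopy Classification of the Suspensions of Orientable $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the suspensions of all closed orientable smooth $5$-manifolds up to homotopy, with no hypothesis on the torsion in homology. When $H_1$ has no $2$-torsion we obtain an explicit wedge decomposition, which contains a new $3$-primary summand. When $2$-torsion is allowed we show that the classification is wild, already for spin manifolds. In contrast, the double suspension of every closed spin $5$-manifold is a wedge of spheres and Moore spaces.
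\end{abstract}
\maketitle

\section{Introduction}

The homotopy type of the suspension $\Sigma M$ of a manifold determines the generalized cohomology groups of $M$ and gives information about its gauge groups, as So and Theriault \cite{ST} showed in dimension $4$. Let $M$ be a closed connected orientable smooth $5$-manifold. Its homology has the form
\begin{equation}\label{HM}
\begin{tabular}{cccccc}
\toprule
$i$&$1$&$2$&$3$&$4$&$0,5$\\
\midrule
$H_i(M)$&$\Z^l\oplus H$&$\Z^d\oplus T$&$\Z^d\oplus H$&$\Z^l$&$\Z$\\
\bottomrule
\end{tabular}
\end{equation}
with $l,d\geq0$ and $H,T$ finite. Huang \cite{Huang} studied iterated suspensions of $M$ when $\pi_1(M)$ is cyclic of odd order. Amelotte, Cutler and So \cite{ACS} decomposed $\Sigma M$ when $H=0$, also for Poincar\'e complexes. Li and Zhu \cite{LZ} decomposed $\Sigma M$ when $|H|$ is prime to $6$, and $\Sigma^2M$ when $|H|$ is odd. The purpose of this paper is to remove every condition on $H$.

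We need some notation. Write $C(X)$ for the reduced cellular chain complex of $X$. Chain maps are taken up to chain homotopy; they act on cohomology with all coefficients. Let $\Delta_X\colon C(X)\to C(X)\otimes C(X)=C(X\wedge X)$ be the reduced diagonal, and let $\tau$ be the interchange of two factors. Let $\delta\colon H^*(X;\Z/n)\to H^{*+1}(X;\Z)$ be the Bockstein. Coefficients are reduced without comment. We use three operations.
\begin{itemize}
\item For $x\in H^1(X;\Z/3^r)$, put $\kappa(x)=x(\delta x)^2\in H^5(X;\Z/3)$.
\item For $x\in H^1(X;\Z/2^r)$, let $\p_r(x)$ be the class of $x\,\delta x$ in $H^3(X;\Z/2)$ modulo the image of $\delta H^2(X;\Z/2^r)$. This is the Postnikov square, which Li \cite{Li} applied to suspended $4$-manifolds.
\item For $x\in H^1(X;\Z/2)$ and a lift $u\in H^3(X;\Z/4)$ of $x^3$, we define in \eqref{Phi} a secondary operation $\Phi(x,u)$ with values in $H^5(X;\Z/2)/\Sq^2\Sq^1H^2(X;\Z/2)$.
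\end{itemize}
From now on, all $5$-manifolds are closed, connected, orientable and smooth.

\begin{theorem}\label{thm:main}
Let $M$ and $N$ be $5$-manifolds. Then $\Sigma M\simeq\Sigma N$ if and only if there are a chain equivalence $f\colon C(M)\to C(N)$ and a chain map $\gamma\colon C(M)\to C(N)\otimes C(N)$ such that
\begin{enumerate}
\item[\rm(C1)] $f^*$ and $\gamma^*$ commute with $\Sq^2$;
\item[\rm(C2)] $(f\otimes f)\Delta_M-\Delta_Nf=(1+\tau)\gamma$;
\item[\rm(C3)] $f^*$ commutes with $\kappa$;
\item[\rm(C4)] $\Phi\big(f^*x,\,f^*u+\delta\gamma^*(x\times x)\big)=f^*\Phi(x,u)$ whenever $\Phi(x,u)$ is defined on $N$.
\end{enumerate}
The chain equivalences admitting such a $\gamma$ are exactly those induced by homotopy equivalences $\Sigma M\to\Sigma N$.
\end{theorem}

Condition (C2) says that the cup products agree up to a symmetrization. It implies that the left side of (C4) is defined. For spin manifolds the classification is simpler. Write $P^{n+1}(G)$ for the Moore space with $H_n=G$, and $P^n(k)=P^n(\Z/k)$.

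\begin{theorem}\label{thm:spin}
Let $M$ and $N$ be spin $5$-manifolds, with $H_*(M)$ as in \eqref{HM}.
\begin{enumerate}[\rm(1)]
\item $\Sigma M\simeq\Sigma N$ if and only if some chain equivalence $C(M)\to C(N)$ commutes with $\kappa$ and all $\p_r$.
\item $\Sigma M$ is a wedge of spheres and Moore spaces if and only if $\kappa$ and all $\p_r$ vanish on $M$.
\item There is always a homotopy equivalence
\[\Sigma^2M\simeq\bigvee_{i=1}^l(S^3\vee S^6)\vee\bigvee_{i=1}^d(S^4\vee S^5)\vee P^4(H)\vee P^5(T)\vee P^6(H)\vee S^7.\]
\end{enumerate}
\end{theorem}

The next theorem extends \cite[Theorem 1.1]{LZ} to all odd torsion. Let $C^5_\eta=S^3\cup_\eta e^5$ and $C^5_r=P^4(2^r)\cup_{i\eta}e^5$ be the Chang complexes, where $i$ is the inclusion of the bottom cell. Let $\te\in\pi_5(P^4(2^r))$ be a class which pinches to $\eta$ on the top cell. Let $\omega_r$ be an element of order $3$ in $\pi_5(P^3(3^r))\cong\Z/3^{r+1}$.

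\begin{theorem}\label{thm:odd}
Let $M$ be a $5$-manifold with $|H|$ odd, and let $R$ be the set of $r$ such that $\kappa\neq0$ on $H^1(M;\Z/3^r)$. Then $H\cong H'\oplus\bigoplus_{r\in R}\Z/3^r$ and
\begin{multline*}
\Sigma M\simeq\big(\bigvee_{i=1}^lS^2\big)\vee P^3(H')\vee P^5(H)\vee Z\\
\vee\Big(\big(A\vee\bigvee_{r\in R}P^3(3^r)\big)\cup_{\alpha+\sum\omega_r}e^6\Big).
\end{multline*}
Here $Z$ is a wedge of spaces $S^3$, $S^4$, $S^5$, $P^4(p^r)$, $C^5_\eta$ and $C^5_r$. The pair $(A,\alpha)$ is $(*,0)$ if $M$ is spin, and otherwise is $(S^4,\eta)$, $(P^4(2^r),\te)$ or $(C^5_r,\te)$.
\end{theorem}

The proof reads off $Z$ and $(A,\alpha)$ from $C(M)$ and $\Sq^2$. The new summand does occur: $R=\{r\}$ for a lens space with fundamental group $\Z/3^r$, and connected sums give every finite set $R$.

One might hope for a similar list when $H$ has $2$-torsion. The following theorem explains why Theorem \ref{thm:main} is stated in terms of invariants instead.

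\begin{theorem}\label{thm:wild}
Let $\mathcal V=(V;V_1,\dots,V_k)$ be a finite-dimensional $\F_2$-vector space with $k$ subspaces. There is a spin $5$-manifold $M(\mathcal V)$, with $H_1=\bigoplus_r(\Z/2^r)^{\dim V_r}$ and $H_2=\Z^{\dim V}$, such that
\[\Sigma M(\mathcal V)\simeq\Sigma M(\mathcal V')\iff\mathcal V\cong\mathcal V'.\]
Hence the classification of suspended spin $5$-manifolds is wild: it contains the classification of pairs of matrices over $\F_2$ up to simultaneous conjugacy.
\end{theorem}

For wildness in the stable classification of polyhedra, due to Baues and Drozd, see \cite{Drozd}. Here the phenomenon is unstable, since it disappears after one more suspension. Finally, we extend computations of \cite{ACS,LZ} to all spin $5$-manifolds.

\begin{corollary}\label{cor:appl}
For a spin $5$-manifold $M$ with homology \eqref{HM},
\[\widetilde K(M)\cong\Z^{d+l}\oplus H\oplus H,\qquad \pi^3(M)\cong\Z^d\oplus T\oplus H/2H\oplus(\Z/2)^{l+1}.\]
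\end{corollary}

Our method avoids computing $\pi_5$ of the skeleta of $\Sigma N$. We map $\Sigma N$ to a wedge of suspended Eilenberg--MacLane spaces and a $2$-connected space, construct maps from $\Sigma M$ to this wedge, and compress them into $\Sigma N$. Section \ref{sec:prelim} collects the tools, and Section \ref{sec:compress} proves the compression criterion. Section \ref{sec:proofs} contains the proofs of the first three theorems. Theorem \ref{thm:wild} and Corollary \ref{cor:appl} are deduced in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Spaces are based and connected, and $\{X,Y\}$ is the group of stable maps. A map and its induced chain map have the same name. A stable map is \emph{chain trivial} if it induces the zero chain map. A chain map commuting with $\Sq^2$ is an \emph{$\Sq^2$-map}. A chain map $C(M)\to C(N)$ is \emph{realizable} if it is induced by a map $\Sigma M\to\Sigma N$.

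A \emph{$5$-complex} is a finite complex $M=M_0\cup_\phi e^5$ with $\dim M_0\leq4$ and $\phi$ trivial in homology. Every $5$-manifold is one. We write $[M]$ for the top class and $q\colon M\to S^5$ for the pinch map. We say that $M$ is of \emph{non-spin type} if $\Sq^2\neq0$ on $H^3(M;\Z/2)$. For manifolds this means $w_2\ne0$. We say that $M$ is of \emph{spin type} if $\Sq^2=0$ on $H^*(M;\Z/2)$ and $[M]$ is stably spherical.

We use the following groups, all of which are stable; see \cite[Section 2.1]{LZ}. For odd $n$, $\pi_4(P^4(n))=\pi_5(P^4(n))=0$. Next, $\pi_4(P^4(2^r))=\Z/2\langle i\eta\rangle$. The group $\pi_5(P^4(2^r))$ is generated by $\te$ and $i\eta^2$; it is $\Z/4$ for $r=1$ and $(\Z/2)^2$ for $r\geq2$. Finally $\pi_4(C^5_r)=0$ and $\pi_5(C^5_r)=\Z\oplus\Z/2\langle\te\rangle$, where a generator of $\Z$ has degree $2$ on the top cell.

\subsection{Some homotopy theory of lens spaces}
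For a prime power $n$ let $L=L_n=K(\Z/n,1)$, with its usual cells $e_k$. Let $x\in H^1(L;\Z/n)$ be the fundamental class and $y=\delta x$, so that $y^k$ and $xy^k$ are dual to $e_{2k}$ and $e_{2k+1}$. A chain map from a $5$-complex to $L$ is determined by the pullbacks of $x$, $xy$ and $xy^2$. For even $n$ we have $\Sq^2(xy)=xy^2$. Let $P=P^2(n)$ be the $2$-skeleton and let $\rho\colon L\to D=D_n=L/P$ be the quotient map.

The multiplication of $L$ gives a stable map $m\colon L\wedge L\to L$ with $m^*x=m^*y=0$ and
\begin{align*}
m^*(xy)&=x\times y+y\times x,\\
m^*(xy^2)&=x\times y^2+y^2\times x+2\,xy\times y+2\,y\times xy.
\end{align*}
The group $H_5(L\wedge L)$ is generated by $\zeta=e_1\otimes e_4+e_2\otimes e_3$ and $\tau\zeta$, and
\begin{equation}\label{three}
m_*\zeta=m_*\tau\zeta=3e_5.
\end{equation}

\begin{lemma}\label{lem:spherical}
For $n'\mid n$ let $\zeta_{n,n'}=e_4\otimes e_1+(n/n')e_3\otimes e_2\in H_5(L_n\wedge L_{n'})$. Then $2\zeta_{n,n'}$ is stably spherical. In particular so is $2\zeta$.
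\end{lemma}
\begin{proof}
The class $\zeta_{n,n'}$ has order $n'$, so we may assume $n'\neq2$. By Whitehead's exact sequence \cite{Wh}, the obstruction lies in a quotient of $\pi_4^s$ of the $3$-skeleton $P^3(n')\vee S^3$. This group is killed by $2$.
\end{proof}

\begin{lemma}\label{lem:D}
We have $\pi_4(D)=\pi_4^s(D)=0$. The kernel of $\pi_5^s(D)\to H_5(D)$ is zero for odd $n$. For even $n$ it is $\Z/2$, generated by the image $\varepsilon$ of $\te$. Setting $\varepsilon=0$ for odd $n$, every chain trivial stable map from a $5$-complex to $D$ is a multiple of $\varepsilon q$.
\end{lemma}
\begin{proof}
The $5$-skeleton of $D$ is $P^4(n)\vee S^5$ for odd $n$, and $C^5_r$ for $n=2^r$. The $6$-cell is attached with degree $n$ on the $5$-cell. This gives the homotopy groups. Since $\{M_0,D\}=H^3(M_0;\Z/n)$, a chain trivial map is null on $M_0$. It therefore comes from an element of $\pi_5^s(D)$ with zero Hurewicz image.
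\end{proof}

Let $n=2$ and let $\mathbb D$ be the fifth Postnikov section of the spectrum $D_2$. Its homotopy groups are $\pi_3=\Z/2$ and $\pi_5=\Z/2\langle\varepsilon\rangle$. Its $k$-invariant is nonzero, because $\varepsilon$ has zero Hurewicz image, and it vanishes on $x^3$. So it is $\Sq^2\Sq^1$, and there is an exact sequence
\begin{equation}\label{DES}
H^2(X;\Z/2)\xrightarrow{\Sq^2\Sq^1}H^5(X;\Z/2)\to\{X,\mathbb D\}\to H^3(X;\Z/2).
\end{equation}
If $\dim X\leq5$, then $\{X,\mathbb D\}=\{X,D_2\}$ and the last map is onto. As $\Sq^1$ kills reductions of mod $4$ classes, we can fix a lift $s\colon\Sigma^3H\Z/4\to\mathbb D$ of reduction mod $2$. For $x\colon X\to L_2$ and a lift $u\in H^3(X;\Z/4)$ of $x^3$, define
\begin{equation}\label{Phi}
\Phi(x,u)=\rho x-s(u)\in H^5(X;\Z/2)/\Sq^2\Sq^1H^2(X;\Z/2).
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $M$ be a $5$-complex and let $k\in\{M,L_2\wedge L_2\}$ satisfy $k^*(x\times x^4)=k^*(x^4\times x)=0$. Then $\rho mk=s(\delta k^*(x\times x))$.
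\end{lemma}
\begin{proof}
Since $m^*x^3=\Sq^1(x\times x)$, the difference $\rho m-s(\delta(x\times x))$ comes from $H^5(L_2\wedge L_2;\Z/2)$. This group is spanned by $x\times x^4$, $x^4\times x$ and the image of $\Sq^1$. It is killed by $k^*$, because $\Sq^1=0$ on $H^4(M;\Z/2)$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $M$ be of non-spin type.
\begin{enumerate}[\rm(1)]
\item Let $Y$ be simply connected and $e\in H_4(Y;\Z/2)$. There is a chain trivial $t\in\{M,Y\}$ such that $vt=\langle v^*y^2,e\rangle\varepsilon q$ for all even $n$ and all $v\in\{Y,D_n\}$.
\item If $4\mid n$, there is $k'\in\{M,L\wedge L\}$ such that $k'[M]=0$, $mk'$ is chain trivial, and $\rho mk'=\varepsilon q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work stably, and write $q_4,q_5$ for pinch maps onto $S^4,S^5$.

(1) The Hurewicz map $\pi_3^s(Y^{(3)})\to H_3(Y^{(3)})$ is onto with kernel $\pi_2^s(Y)\eta$. So a cellular chain representing $e$ is attached by an element $a\eta+2b$, and $e$ is carried by a map from $G=(S^2\vee S^3)\cup_{(\eta,2)}e^4$. Consider the cofibration
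\[G\to P^4(2)\xrightarrow{\eta q_4}S^3.\]
The map $\eta^2q\colon M/M^{(2)}\to S^3$ is null, since $\Sq^2$ maps onto the top cohomology group. Hence $\te q$ lifts to $M/M^{(2)}\to G$. The lift is chain trivial, because $C(G)=C(S^2)\oplus C(P^4(2))$ and $H^2(M/M^{(2)})=0$. Let $t$ be the resulting composite $M\to G\to Y$.

The map $G\to Y\to D_n$ factors through a map $P^4(2)\to P^4(n)$ whose degree on the top cell is $\langle v^*y^2,e\rangle$ mod $2$. This map sends $\te$ to $\langle v^*y^2,e\rangle\te$ modulo $i\eta^2$, and $i\eta^2=0$ in $D_n$.

(2) Choose $w\colon M\to C^5_1=D_2^{(5)}$ with $\Sq^2w^*x^3\neq0$. It has odd degree on the top cell. Let $\chi\colon P^4(2)\to P^4(n)$ have degrees $n/2$ and $1$ on the bottom and top cells. As $\chi i\eta=0$, it extends to $\bar\chi\colon C^5_1\to P^4(n)$. Also $2\chi=\chi i\eta q_4=0$, so $2\bar\chi=cq_5$ for some $c\in\pi_5^s(P^4(n))$. The group
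\[\{C^5_1,S^4\}=(\Z\oplus\Z/2\langle\eta q_5\rangle)/(2,\eta q_5)\cong\Z/4\]
is generated by $q_4\bar\chi$. Hence $q_4c=\eta$, and $c$ maps to $\varepsilon$ in $D$.

Since $4\mid n$, we have $P\wedge P\simeq P^3(n)\vee P^4(n)$ stably \cite{Nei}. Choose $\beta\colon P^4(n)\to P\wedge P\subset L\wedge L$ sending the bottom class to $e_1\otimes e_2+e_2\otimes e_1$. Maps $P^4(n)\to D$ are determined by $H_3$, so $\rho m\beta$ is twice the inclusion. Thus $k'=\beta\bar\chi w$ satisfies $\rho mk'=\varepsilon q$ and $k'[M]=0$. The map $mk'$ pulls $x$, $xy$ and $xy^2$ back to zero.
\end{proof}

\begin{lemma}\label{lem:additive}
On a $5$-complex, $\kappa$ and $\p_r$ are additive. They vanish on the classes in $H^1(-;\Z/p^r)$ obtained by a coefficient homomorphism from $\Z$, or from $\Z/p^s$ with $s\neq r$.
\end{lemma}
\begin{proof}
Put $y=\delta x$ and $y'=\delta x'$. For $\p_r$ use $xy'+x'y=\delta(xx')+2xy'$. For $\kappa$, the torsion classes $\delta(xx'y)$ and $\delta(xx'y')$ vanish. So $x'y^2=xyy'$ and $xy'^2=x'yy'$, and the cross terms add up to a multiple of $3$. For the last assertion, such a class is zero mod $p$ or has Bockstein divisible by $p$.
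\end{proof}

\subsection{Basic methods for maps between suspensions}
We identify a map $\Sigma X\to\Sigma W$ with its adjoint $g\colon X\to\OS W$, and write $g'\circ g$ for composition of maps of suspensions. Let $E\colon W\to\OS W$ be the inclusion. Pontryagin products of $E$ give the stable James splitting $\OS W\simeq\bigvee_{k\geq1}W^{\wedge k}$. Let $g_k\in\{X,W^{\wedge k}\}$ be the components of $g$. Then $g_1$ is the stable class of $g$. We use the standard formulas (cf.\ \cite{BS})
\begin{align}
(gg')_1&=g_1+g'_1,& (gg')_2&=g_2+g_2'+(g_1\wedge g_1')\Delta_X,\label{prod}\\
(g'\circ g)_1&=g_1'g_1,& (g'\circ g)_2&=g'_2g_1+(g'_1\wedge g'_1)g_2,\label{comp}
\end{align}
\begin{equation}\label{diag}
(g_1\wedge g_1)\Delta_X-\Delta_Wg_1=(1+\tau)g_2.
\end{equation}
They hold because the Pontryagin product is concatenation, while loop maps and the diagonal of $\OS W$ are multiplicative. By \eqref{prod}, the Samelson product $c\colon W\wedge W'\to\OS(W\vee W')$ has $c_1=0$ and $c_2=1-\tau$.

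The next lemma is a form of the Hopf fibration $\Sigma L\wedge L\to\Sigma L\to BL$, which Mikhailov and Wu \cite{MW} used to compute $\pi_*(\Sigma L)$.

\begin{lemma}\label{lem:Hopf}
There is a map $\mu\colon L\wedge L\to\OS L$ such that every $g\colon X\to\OS L$ has the form $(Ex')(\mu\circ\tilde k)$, with $x'\colon X\to L$ and $\tilde k\colon X\to\OS(L\wedge L)$. For any $g$ of this form, with $k=\tilde k_1$,
\[g_1=x'-mk,\qquad g_2^*(u\times v)=k^*(u\times v)\]
for all $u\in\widetilde H^*(L;\Z/n)$ and $v\in\{x,y\}$.
\end{lemma}
\begin{proof}
Model $L$ by a simplicial abelian group and $\OS L$ by Milnor's free group on $L$. By the Nielsen--Schreier theorem, the kernel of the canonical homomorphism to $L$ is free on the elements $\mu(a,b)=E(ab)^{-1}E(a)E(b)$ with $a,b\neq1$. So it is Milnor's free group on $L\wedge L$, which proves the first claim.

Applying \eqref{prod} to $E(ab)\mu(a,b)=E(a)E(b)$ gives $\mu_1=-m$. Since $m^*v=0$, it also gives $\mu_2^*(u\times v)=u\times v$. Now use \eqref{prod} and \eqref{comp}. The additional terms in $g_2$ vanish on $u\times v$, again because $m^*v=0$.
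\end{proof}

\begin{lemma}\label{lem:sc}
Let $M$ be a $5$-complex and let $W$ be simply connected of finite type.
\begin{enumerate}[\rm(1)]
\item An $\Sq^2$-map $k\colon C(M)\to C(W)$ is induced by a stable map if $M$ is of non-spin type, or if $[M]$ and $k[M]$ are stably spherical.
\item Every $k\in\{M,W\}$ has the form $h_1+\alpha q$, with $h\colon M\to\OS W$ and $\alpha\in\pi_2^s(W)\circ\pi_3^s$. In particular $k$ and $h_1$ induce the same chain map, and agree after any stable map to a $2$-connected space.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Regard $k$ as a map $M\to W\wedge H\Z$ and lift it through the Postnikov tower of the sphere spectrum. By the Cartan formula, the first obstruction is $\Sq^2k^*-k^*\Sq^2=0$. The only other obstruction lies in $H^5(M;H_2(W)\otimes\pi_2^s)$. Changing the first lift alters it by an arbitrary element of $\Sq^2H^3(M;H_2(W)\otimes\pi_1^s)$. This settles the non-spin case, and shows that $k$ is always stably realized on $M_0$. In the second case, use the stable equivalence $M\simeq M_0\vee S^5$.

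(2) Put $G=H_2(W)$. We have the exact EHP sequence
\[\pi_6(\Sigma W)\to\pi_7(\Sigma^2W)\to G\otimes G\xrightarrow{[\ ,\ ]}\pi_5(\Sigma W)\to\pi_4^s(W).\]
The Hurewicz image in $H_4(\OS W)$ of the Whitehead product of $t\in G\otimes G$ is $\pm(1-\tau)t$. The kernel of $1-\tau$ is generated by the elements $a\otimes a$. These are the Hopf invariants of the classes $a\circ\nu_4$, so their Whitehead products vanish.

By Freudenthal's theorem, $k|M_0$ comes from some $h\colon M_0\to\OS W$. The obstruction $h\phi$ is stably trivial and has zero Hurewicz image, so it vanishes. For any extension of $h$, the difference $k-h_1$ comes from $\pi_5^s(W)$. This group is a quotient of $\pi_7(\Sigma^2W)$, which by the above is generated by $\pi_6(\Sigma W)$ and the classes $a\circ\nu_4$. Change $h$ on the top cell accordingly.
\end{proof}

\section{Compression of maps into $\Sigma N$}\label{sec:compress}

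Let $N$ be a $5$-complex. Choose a decomposition $H_1(N)=\bigoplus_i\Z/n_i$, with each $n_i$ a prime power or $0$. Let $x_i\colon N\to L_i=K(\Z/n_i,1)$ be the coordinates, and $y_i=\delta x_i$. We use the same letters for the universal classes on $L_i$. Define $P_i$, $D_i$ and $\varepsilon_i$ as above; if $n_i=0$, then $P_i=L_i=S^1$ and $D_i=*$. In this section and the next, put
\[P=\bigvee P_i,\qquad B=\bigvee L_i,\qquad D=\bigvee D_i.\]

Attach $2$-cells to the $1$-skeleton of $N$, corresponding to a basis of a complement of the cycles in $C_2(N)$. This gives a $2$-complex $N_1$ with $H_2(N_1)=0$, and a map $N_1\to N$ which is onto on $\pi_1$ and bijective on $H_1$. Its cofibre $Y$ is simply connected, and $x_Y\colon N\to Y$ is bijective on $H_k$ for $k\geq2$. Let $U=B\vee Y$. Order its summands $U_a$ with $Y$ last, and define
\[J=\prod_aEx_a\colon N\to\OS U.\]
Then $J_1=\sum_ax_a$ and $J_2=\sum_{a<b}(x_a\wedge x_b)\Delta_N$.

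On $\Sigma N_1$, the map $J\colon\Sigma N\to\Sigma U$ deforms into $\Sigma B$. By cellular approximation it deforms to a map $\Sigma N_1\to\Sigma P$, which is a homology equivalence. We obtain a map of pairs $(\Sigma B,\Sigma P)\to(\Sigma U,\Sigma N)$. It is an isomorphism on relative homology, because $\Sigma N/\Sigma P\to\Sigma U/\Sigma B=\Sigma Y$ is a homology equivalence. Hence there is a stable cofibration
\begin{equation}\label{cof}
N\xrightarrow{J_1}U\xrightarrow{\rho}D\xrightarrow{\partial}\Sigma N.
\end{equation}
Here $\rho|B$ is the quotient map, and $\partial$ factors through the connecting map $D\to\Sigma P$. Write $\rho_i$ for the components of $\rho$. The inclusion $\sigma\colon C(D)\to C(B)$ is a chain map with $\rho\sigma=1$. So $(J_1,\sigma)\colon C(N)\oplus C(D)\to C(U)$ is a chain equivalence.

Let $F$ be the homotopy fibre of $J\colon\Sigma N\to\Sigma U$, so that $\pi_k(F)=\pi_{k+1}(\Sigma U,\Sigma N)$. It is $2$-connected. There is a principal fibration
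\[\OS N\to\OS U\to F,\]
with $\OS N$ acting on the left. Evaluation $\Sigma F\to\Sigma U/\Sigma N$ gives a stable map $\mathrm{ev}\colon F\to D$, bijective on $\pi_3$. If $\bar g$ is the image in $F$ of a map $g$ to $\OS U$, then $\mathrm{ev}\,\bar g=\pm\rho g_1$. The Puppe sequence $D\to\Sigma P\to\Sigma B$ gives a map $D\to F$ whose composite with $\mathrm{ev}$ is $\pm1$.

\begin{lemma}\label{lem:HF}
Let $\mathcal T=\bigoplus_{k\geq0}C(U)^{\otimes k}$ be the unreduced chain complex of $\OS U$. Multiplication by $J$ and by $\sigma$ gives an equivalence
\[(C(N)\otimes\mathcal T)\oplus(C(D)\otimes\mathcal T)\simeq C(\OS U).\]
The map to $C(F)$ is zero on the first summand and an equivalence on the second.
\end{lemma}
\begin{proof}
The first summand maps to zero because $\OS U\to F$ is invariant under $\OS N$. The other claims may be checked over a field $\F$. The images of $\widetilde H_*(N)$ and $\widetilde H_*(D)$ together map isomorphically onto the indecomposables of the tensor algebra $H_*(\OS U)$, so they generate it freely. This gives the first equivalence. It also shows that $H_*(\OS U)$ is free over $H_*(\OS N)$. The bar spectral sequence then gives
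\[H_*(F)=\F\otimes_{H_*(\OS N)}H_*(\OS U)=\F\oplus\big(\widetilde H_*(D)\otimes H_*(\OS U)\big).\qedhere\]
\end{proof}

Call an element of $\pi_k(F)$ \emph{negligible} if it lifts to some $\alpha\in\pi_k(\OS U)$ with $\alpha_1$ chain trivial and $\rho\alpha_1=0$. These elements form a subgroup.

\begin{lemma}\label{lem:negl}
All elements of $\pi_4(F)$, and all Whitehead products of two elements of $\pi_3(F)$, are negligible. An element of $\pi_5(F)$ with Hurewicz image in $H_3(D)\otimes H_2(\OS U)$ is the sum of a negligible element and an element from $\pi_5(D)$.
\end{lemma}
\begin{proof}
Let $d_i\in\pi_4(\Sigma L_i,\Sigma P_i)$ be the $4$-cell and $\iota_i\in\pi_2(\Sigma P_i)$ the bottom cell. The $d_i$ generate $\pi_3(F)$. The boundary $\theta_i\in\pi_3(\Sigma P_i)$ of $d_i$ is the suspension of a homologically trivial map, so it vanishes in $H_2(\OS P_i)=\Z/n_i$. Now $\pi_3(\Sigma P_i)$ is generated by $\iota_i\eta$, which maps to a generator of $\Z/n_i$. Thus $\theta_i=0$ for odd $n_i$, and $\theta_i$ is a multiple of $(n_i/2)[\iota_i,\iota_i]$ for even $n_i$. The Jacobi identity $[[\iota_i,\iota_i],z]=\pm2[\iota_i,[\iota_i,z]]$ and $n_i\iota_i=0$ imply that
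\begin{equation}\label{central}
[\theta_i,z]=0
\end{equation}
for every homotopy class $z$ of degree at least $2$ in a space containing $\Sigma P_i$.

For $\iota,\iota'\in\pi_2(\Sigma P)$ and $z\in\pi_3(\Sigma N)$, consider the elements
\begin{equation}\label{list}
[d_i,\iota],\quad[d_i,\iota]\eta,\quad[[d_i,\iota],\iota'],\quad[d_i,z],\quad[d_i,d_j]_F
\end{equation}
of $\pi_*(F)$. The last bracket is the Whitehead product in $F$, and the others are relative Whitehead products. Each element comes from the pair $(\Sigma B\vee S^3,\Sigma P\vee S^3)$. There it has zero boundary by \eqref{central}, and it is stably trivial in the quotient $\Sigma D$. So it lifts to $\pi_*(\Sigma B\vee S^3)$. The lift has zero Hurewicz image, since $H_k(\Sigma B\vee S^3)\to H_k(\Sigma D)$ is injective for $k\geq5$. Hence the elements \eqref{list} are negligible.

The Hurewicz map takes relative Samelson products to commutators \cite[Chapter 6]{Nei}. By Lemma \ref{lem:HF}, the elements $[d_i,\iota]$, $[[d_i,\iota],\iota']$ and $[d_i,z]$ therefore have Hurewicz images
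\[\pm d_i\otimes\iota,\qquad\pm d_i\otimes\iota\otimes\iota',\qquad\pm d_i\otimes\hat z,\]
where $\hat z\in H_2(\OS U)=H_2(U)\oplus H_1(U)^{\otimes2}$ is the image of $z$. Since $\pi_3(\Sigma N)\to H_3(\Sigma N)\cong H_2(U)$ is onto, these images span $H_4(F)=H_3(D)\otimes H_1(U)$ and $H_3(D)\otimes H_2(\OS U)$.

It follows that the map $D^{(4)}\vee\bigvee S^4\to F$, given on the spheres by the $[d_i,\iota]$, is $4$-connected. As $\pi_4(D)=0$, the $[d_i,\iota]$ generate $\pi_4(F)$. By the relative Hurewicz theorem, an element of $\pi_5(F)$ with zero Hurewicz image comes from $\pi_5(D^{(4)})\oplus\bigoplus\pi_5(S^4)$. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:compress}
Let $M$ be a $5$-complex and $f\colon C(M)\to C(N)$ a chain map. Suppose that $g\colon M\to\OS U$ satisfies
\begin{enumerate}[\rm(a)]
\item $g_1$ induces the chain map $J_1f$;
\item $\rho g_1=0$ in $\{M,D\}$;
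\item $\langle\rho_i^*y_i^2\times x_j,\ g_2[M]-J_2f[M]\rangle=0$ in $\Z/n_j$ whenever $n_i,n_j\neq0$.
\end{enumerate}
Then $f$ is realizable.
\end{proposition}
\begin{proof}
By (b), $\bar g\colon M\to F$ is null on the $3$-skeleton. So on $M_0$ it factors through the $4$-spheres of $M/M^{(3)}=(\bigvee S^4)\vee S^5$. By Lemma \ref{lem:negl}, it agrees on $M_0$ with the image of a map $a\colon M\to\bigvee S^4\to\OS U$ with $a_1$ chain trivial and $\rho a_1=0$. Clearly $a_2[M]=0$. Replacing $g$ by $ga^{-1}$ preserves (a)--(c), and now $\bar g=oq$ for some $o\in\pi_5(F)$.

By Lemma \ref{lem:HF} and (a), the Hurewicz image $\bar g[M]$ of $o$ has zero component in $H_5(D)$. Its component in $H_5(D\wedge U)$ is
\[(\rho\otimes1)(g_2[M]-J_2f[M]).\]
The classes $y_i^2\times x_j$ detect the quotient $\operatorname{Tor}(H_3D,H_1U)$ of $H_5(D\wedge U)$. So (c) says that $\bar g[M]$ lies in $H_3(D)\otimes H_2(\OS U)$.

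We can change $o$ by any negligible element, keeping (a) and (b), by changing $g$ on the top cell. By Lemma \ref{lem:negl} we may thus assume that $o$ comes from $\pi_5(D)$. By (b), $oq\colon M\to D$ is stably null. It therefore lifts to the fibre of $D\to\Omega^\infty\Sigma^\infty D$, which is $4$-connected. Hence $oq=o'q$ for a stably trivial $o'\in\pi_5(D)$. By the EHP sequence, $o'$ is a sum of Whitehead products of elements of $\pi_3(D)$, so it is negligible in $F$.

After one more change on the top cell, $\bar g$ is null. Then $g=J\circ h$ for some $h\colon M\to\OS N$. Since $J_1$ is split injective on chains, $h$ induces $f$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:spin} and \ref{thm:odd}}\label{sec:proofs}

In the next three propositions, $M$ and $N$ are $5$-complexes and $f\colon C(M)\to C(N)$ is any chain map.

\begin{proposition}\label{prop:nec}
If $f$ is realizable, then {\rm(C1)--(C4)} hold for some $\gamma$. Moreover, {\rm(C2)} implies that $f^*$ commutes with all $\p_r$.
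\end{proposition}
\begin{proof}
Let $h$ realize $f$ and put $\gamma=h_2$. Then (C1) is clear and (C2) is \eqref{diag}. For $x\colon N\to L_n$, apply Lemma \ref{lem:Hopf} to $g=(Ex)\circ h$. We get $xh_1=x'-mk$ with $x'=f^*x$. For $n=3^r$, evaluating $xy^2$ on $[M]$ and using \eqref{three} gives (C3).

Let $n=2$ and let $u$ lift $x^3$. Then $x^4=\Sq^1x^3=0$ in $N$. By Lemma \ref{lem:Hopf}, $k^*$ agrees with $g_2^*$ on $x\times x$, $x^4\times x$ and $x\times x^2$, hence also on $\Sq^2(x\times x^2)=x\times x^4$. As $g_2=(x\wedge x)\gamma$, Lemma \ref{lem:Phi} gives
\[\rho xh_1=\rho x'-s(\delta\gamma^*(x\times x)).\]
Subtracting $s(f^*u)$ gives (C4).

Finally, for $x\in H^1(N;\Z/2^r)$ and $y=\delta x$, condition (C2) gives
\[f^*x\,f^*y-f^*(xy)=\gamma^*(x\times y+y\times x)=2\gamma^*(x\times y)+\delta\gamma^*(x\times x).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:nonspin}
If $M$ is of non-spin type and $(f,\gamma)$ satisfies {\rm(C1)--(C4)}, then $f$ is realizable.
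\end{proposition}
\begin{proof}
The map $x\mapsto x^4$ is additive mod $2$. So we can choose the $x_i$ with $n_i=2$ in such a way that those $x_i^4$ which are nonzero are linearly independent.

\emph{Step 1. Maps $g^a\colon M\to\OS U_a$ inducing $x_af$.}
Lemma \ref{lem:sc} provides $g^Y$. Put $x_i'=f^*x_i\colon M\to L_i$. If $n_i=0$, take $g^i=Ex_i'$. Otherwise put $\gamma_i=(x_i\otimes x_i)\gamma$ and consider the $\Sq^2$-map
\[x_i'-m\gamma_i-x_if\colon C(M)\to C(L_i).\]
It pulls $x$ back to zero, and also $xy$, by (C2). Let it send $[M]$ to $te_5$. If $3\mid n_i$, then $3\mid t$ by (C3) and \eqref{three}. If $n_i$ is even, then $t$ is even, because $\Sq^2(xy)=xy^2$. In all cases $t\equiv3c\pmod{n_i}$ for an even integer $c$.

Let $k_i=\gamma_i+c\zeta q$. This is an $\Sq^2$-map with $x_i'-mk_i=x_if$, and $k_i=\gamma_i$ if $n_i=2$. By Lemmas \ref{lem:sc} and \ref{lem:Hopf}, there is a map $g^i$ inducing $x_if$ such that
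\begin{equation}\label{diagonal}
\langle y^2\times x,\ g^i_2[M]-\gamma_i[M]\rangle=0.
\end{equation}

\emph{Step 2. Arranging that $\rho\sum_ag_1^a=0$.}
The component $o_i=\rho_i(g^i_1+g_1^Y)$ is chain trivial, so it is a multiple of $\varepsilon_iq$ by Lemma \ref{lem:D}. It vanishes for odd $n_i$.

Suppose that $n_i=2$ and $x_i^4=0$. Choose a lift $u\in H^3(N;\Z/4)=H^3(Y;\Z/4)$ of $x_i^3$. Since $\rho_iJ_1=0$, the map $-\rho_i|Y-s(u)$ comes from a class in $H^5(Y;\Z/2)=H^5(N;\Z/2)$ representing $\Phi(x_i,u)$. Thus
\[\rho_ig^Y_1=-s(f^*u)-f^*\Phi(x_i,u).\]
By Lemma \ref{lem:Phi}, $\rho_ig_1^i=\rho_ix_i'-s(\delta\gamma^*(x_i\times x_i))$. Hence $o_i=0$ by (C4).

The remaining $x_i^4$ with $n_i=2$ are independent. So there is $e\in H_4(Y;\Z/2)=H_4(N;\Z/2)$ with $o_i=\langle x_i^4,e\rangle\varepsilon_iq$ for all $i$ with $n_i=2$. Adding to $g^Y_1$ the map $t$ of Lemma \ref{lem:absorb}(1) kills all these $o_i$. After this, for each $i$ with $4\mid n_i\neq0$, we kill $o_i$ if necessary by adding to $k_i$ the map $k'$ of Lemma \ref{lem:absorb}(2). By Lemma \ref{lem:sc}(2), these changes can be made on $g^Y$ and $g^i$. They preserve the induced chain maps and \eqref{diagonal}.

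\emph{Step 3. The cross terms.}
For $a<b$, use Lemma \ref{lem:sc} to realize the $\Sq^2$-map $k_{ab}=-(x_a\otimes x_b)\tau\gamma$ by a map $M\to\OS(U_a\wedge U_b)$. Composing with the Samelson product gives $c^{ab}\colon M\to\OS U$, with $c_1^{ab}=0$ and with $c_2^{ab}$ inducing $(1-\tau)k_{ab}$. Put $g=\prod_ag^a\prod_{a<b}c^{ab}$. It satisfies conditions (a) and (b) of Proposition \ref{prop:compress}.

For $a<b$, the $(b,a)$-component of the chain map $g_2-J_2f$ is $-\tau k_{ab}=(x_b\otimes x_a)\gamma$. By (C2), its $(a,b)$-component is
\[(x_a\otimes x_b)\big((f\otimes f)\Delta_M-\tau\gamma-\Delta_Nf\big)=(x_a\otimes x_b)\gamma.\]
So $g_2-J_2f-(J_1\otimes J_1)\gamma$ has only $(a,a)$-components. By \eqref{diagonal}, the classes $\rho_i^*y_i^2\times x_j$ vanish on its value at $[M]$. They also vanish on $(J_1\otimes J_1)\gamma[M]$, since $\rho J_1=0$. Thus (c) holds, and $f$ is realizable.
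\end{proof}

\begin{proposition}\label{prop:spin}
If $M$ and $N$ are of spin type and $f^*$ commutes with $\kappa$ and all $\p_r$, then $f$ is realizable.
\end{proposition}
\begin{proof}
Order the summands so that $n_1\geq n_2\geq\cdots$. Lemma \ref{lem:sc} provides $g^Y$ inducing $x_Yf$, and for $n_i=0$ we take $g^i=E(f^*x_i)$.

Fix $i$ with $n=n_i\neq0$, and put $x'=f^*x_i$ and $y'=\delta x'$. We claim that
\[x'y'-f^*(x_iy_i)=2a+\delta b\]
for some $a\in H^3(M;\Z/n)$ and $b\in H^2(M;\Z/n)$, with $a=0$ if $n=2$. This is clear for odd $n$. For $n=2^r$, the hypothesis on $\p_r$ writes the left side as $v+\delta b$ with $v$ zero mod $2$. The class $\delta v=y'^2-f^*y_i^2$ is zero mod $2$ as well, since $\Sq^2=0$. Split $C(M)$ into elementary complexes. A generator of each resulting cyclic summand of $H^3(M;\Z/n)$ is nonzero mod $2$ or has Bockstein nonzero mod $2$. Hence $v$ is divisible by $2$, which proves the claim.

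The classes $x\times x$ and $x\times y$ identify $C(P_i\wedge P_i)$ with a sum of copies of $\Z/n$ in degrees $2$ and $3$. So there is a chain map $k\colon C(M_0)\to C(P_i\wedge P_i)$ pulling them back to $b$ and $a$. Next,
\[\langle x'y'^2-f^*(x_iy_i^2),[M]\rangle\equiv3c\pmod n\]
for an even integer $c$. For $3\mid n$ this is the hypothesis on $\kappa$, and for even $n$ it follows from $\Sq^2=0$. Extend $k$ to $C(M)\to C(L_i\wedge L_i)$ by $k[M]=c\zeta$. Then $x'-mk=x_if$. Moreover $k$ is an $\Sq^2$-map: $c$ is even, and $\Sq^2(x\times x)$ is zero for $4\mid n$ and equals $\Sq^1(x\times y)$ for $n=2$. Lemmas \ref{lem:spherical}, \ref{lem:sc} and \ref{lem:Hopf} give $g^i$ inducing $x_if$, with $\langle y^2\times x,g^i_2[M]\rangle=0$.

Put $g=\prod_ag^a$. It satisfies (a). The number $t_{ij}$ in (c) vanishes for $i\geq j$. For $i<j$ it is
\[t_{ij}=\langle f^*y_i^2\,f^*x_j-f^*(y_i^2x_j),[M]\rangle\in\Z/n_j.\]
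It is zero unless $n_i$ and $n_j$ are powers of the same prime, in which case $n_j\mid n_i$. It is a multiple of $2$, because $y_i^2$ is divisible by $2$ in $H^4(N;\Z)$. By Lemmas \ref{lem:spherical} and \ref{lem:sc}, there is a map $M\to\OS(L_i\wedge L_j)$ whose stable class sends $[M]$ to $-t_{ij}\zeta_{n_i,n_j}$. Multiply $g$ by its composite with the Samelson product. This kills $t_{ij}$. It changes neither $g_1$ nor the other numbers in (c), since $y_j^2\times x_i$ vanishes on $\tau\zeta_{n_i,n_j}$. So we may assume (c).

It remains to check (b). By Lemma \ref{lem:D}, $\rho g_1=(\sum c_i\varepsilon_i)q$, summed over the even $n_i\ne0$. Since $q$ has a stable section, \eqref{cof} shows that $\sum c_i\partial\varepsilon_i=0$ in $\pi_4^s(N)$. As $\Sq^2y=y^2$ in $L_i$, the composite $D_i^{(4)}\to\Sigma P_i\to S^3$ is $\eta q_4$, and it sends $\te$ to $\eta^2$. Hence, in the Atiyah--Hirzebruch spectral sequence of $N$, the element $\partial\varepsilon_i$ is represented in $E^2_{2,2}=H_2(N;\Z/2)$ by the $2$-cell of $P_i$. These classes are linearly independent. No differential enters $E_{2,2}$, because $d_2$ is dual to $\Sq^2$ and $[N]$ is a permanent cycle. So all $c_i$ are even, and (b) holds.
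\end{proof}

\begin{lemma}\label{lem:spintype}
A spin $5$-manifold $M$ is of spin type.
\end{lemma}
\begin{proof}
By Wu's formula, $\Sq^1$ and $\Sq^2$ into the top degree vanish. For mod $2$ classes $x$ and $z$ of degrees $1$ and $2$,
\[0=\Sq^2(xz)=xz^2+\Sq^1(x^2z)=xz^2.\]
So $z^2=0$ by duality, and $\Sq^2=0$ on $M$.

Consider the reduced Atiyah--Hirzebruch spectral sequence for $\pi_*^s(M)$. The map $\pi_k^s\to\Omega_k^{\mathrm{Spin}}$ is bijective for $k\leq2$, and $[M]$ survives in spin bordism. Thus $d_2[M]=d_3[M]=0$. It remains to treat $d_4[M]\in E^4_{1,3}$, a quotient of $H_1(M)\otimes\pi_3^s$.

We claim that no differential enters $E_{1,3}$ for $L_n$. The differential from $E_{3,2}$ vanishes, because $e_3$ is represented by a parallelizable lens space. The group $E^3_{4,1}$ is zero, because $\Sq^2y=y^2$. Also $E^3_{5,0}=2H_5(L_n)$, because $\Sq^2(xy)=xy^2$. Pull back the circle bundle $L_n^{(5)}\to\mathbb CP^2$ along a map $S^2\times S^2\to\mathbb CP^2$ of degree $2$. The total space is stably parallelizable and represents $2e_5$. This proves the claim.

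The same claim is trivial for $S^1$. So the coordinates $x_i\colon M\to L_i$ give an injection $E^4_{1,3}(M)\to\bigoplus_iH_1(L_i)\otimes\pi_3^s$ which kills $d_4[M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}. Conversely, by (C1) the manifolds are both spin or both non-spin. In the non-spin case $f$ is realizable by Proposition \ref{prop:nonspin}. In the spin case it is realizable by Lemma \ref{lem:spintype} and Propositions \ref{prop:nec} and \ref{prop:spin}. A realization is a homotopy equivalence by Whitehead's theorem.
\end{proof}

For the wedge decompositions we follow \cite{ST} in using the comultiplication of $\Sigma M$ to add maps to the separate summands. We also use \cite[Lemma 2.3]{LZ}, which is based on work of Cohen, Moore and Neisendorfer. It states that $\pi_5(P^3(3^r))\cong\Z/3^{r+1}$ and that this group suspends to zero in $\pi_6(P^4(3^r))$.

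\begin{lemma}\label{lem:oddMoore}
Let $M$ be a $5$-manifold, $n$ an odd prime power and $x\in H^1(M;\Z/n)$. There is a map $h\colon\Sigma M_0\to P^3(n)$ inducing $x$, such that $h\circ\Sigma\phi=\omega_r$ if $n=3^r$ and $\kappa(x)\neq0$, and $h\circ\Sigma\phi=0$ otherwise.
\end{lemma}
\begin{proof}
Regard $x$ as a chain map $f$ from $M$ to $N=P^2(n)\vee S^5$ with $f[M]=0$. The chain map $(f\otimes f)\Delta_M-\Delta_Nf$ is $\tau$-invariant and of odd order. Taking $\gamma$ to be half of it gives (C1) and (C2), and (C4) is vacuous. By the three propositions above, $f$ is realizable unless $3\mid n$ and $\kappa(x)\neq0$, and in that case it is not realizable.

Assume that we are in this last case. On $M\#(-M)$ the class $(x,x)$ has $\kappa=0$. Realizing it and restricting gives $h$ on $\Sigma M_0$. The class $h\circ\Sigma\phi$ is nonzero and lies in the kernel of
\[\Z/3^{r+1}\cong\pi_4(\Omega P^3(n))\to H_4(\Omega P^3(n)).\]
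The target is a free $\Z/n$-module. The Samelson product $S^2\wedge P^2(n)\to\Omega P^3(n)$ of $i\eta$ and $E$ is null on the bottom cell, because $\pi_4(S^2)=\Z/2$. So it defines an element of $\pi_4$ with mod $3$ Hurewicz image $\pm(e_1e_1e_2-e_2e_1e_1)\neq0$. Hence the kernel has order $3$, and $h\circ\Sigma\phi=\pm\omega_r$. The suspension of a self-map of $P^2(n)$ of degree $-1$ negates this Hurewicz image, and therefore negates $\omega_r$. We use it to adjust the sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
Part (1) follows from Lemma \ref{lem:spintype} and Propositions \ref{prop:nec} and \ref{prop:spin}. So does part (2), on taking for $N$ a wedge of spheres and Moore spaces with the homology of $M$.

For (3), split $C(M)$ into elementary complexes. It suffices to realize each projection on $\Sigma^2M$. For the summands belonging to $H_k(M)$ with $k\geq2$, use Lemma \ref{lem:sc}. The free summands of $H_1(M)$ give maps to $S^1$. For the odd torsion in $H_1(M)$, use Lemma \ref{lem:oddMoore} and $\Sigma\omega_r=0$. It remains to realize every $x\in H^1(M;\Z/n)$, $n=2^r$, by a map $\Sigma^2M\to P^4(n)$.

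Put $y=\delta x$. Let $t=2$ if $n\geq4$ and $t=4$ if $n=2$, so that $t\,\pi_5(P^4(n))=0$. Suppose first that $y^2\in tH^4(M;\Z)$. As $\delta(xy)=y^2$, the class $xy$ then lifts to some $u\in H^3(M;\Z/tn)$. Let $X=L_n^{(3)}\cup e^4$, with the cell attached by $t$ times the covering map. Then $X\vee S^5$ is of spin type, and $(x,u)$ defines a chain map $C(M)\to C(X)$ commuting with the Postnikov squares. It is realizable by Proposition \ref{prop:spin}. Now $\Sigma^2L_n^{(3)}\simeq P^4(n)\vee S^5$, since $\Sq^2x=0$. The retraction onto $P^4(n)$ extends over $\Sigma^2X$ by the choice of $t$. This gives the required map.

For $n\geq4$ the supposition holds, because $\Sq^2y=0$. Let $n=2$ and $x'\in H^1(M;\Z/4)$. By the case just proved, $x'$ is induced by a stable map $M\to P^2(4)$. Consider the stable composite
\[S^5\to M\xrightarrow{\Delta}M\wedge M\xrightarrow{x\wedge x'}L_2\wedge P^2(4).\]
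Pinching $P^2(4)$ to $S^2$ gives an element of $\pi_3^s(\mathbb RP^\infty)$ killed by $4$. This group is $\Z/8$ \cite{Liu}, so the element vanishes in $H_3(\mathbb RP^\infty)=\Z/2$. The pinch map is injective on $H_5(L_2\wedge P^2(4))$. Hence $y^2x'=0$ for every $x'$. By duality, $y^2\in4H^4(M;\Z)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $x_Y\colon M\to Y$ be as in Section \ref{sec:compress}. We first put the dual operation $\Sq^2_*$ on $C(Y)$ into normal form; the outcome is the list of \cite{LZ}. Let $S\subset H_2(Y)/2$ be the image of $H_4(Y;\Z/2)=H_4(Y)/2$. Let $w=\Sq^2_*[M]\in H_3(Y;\Z/2)$, and let $t\in T$ be its Bockstein. Filter $H_2(Y)/2$ by the images $F_s$ of the subgroups $\{b\in T:2^sb=0\}$.

If $t\neq0$, write $t=2^{r-1}b$ with $b$ of $2$-power order and $r$ maximal. Then $b\in F_r\setminus F_{r-1}$. If $b\in S+F_{r-1}$, change $b$ so that its class lies in $S$. Choose a basis of $H_2(Y)/2$ adapted to the filtration and to $S$, and containing $b$ if $t\ne0$. Lift it to a cyclic decomposition of $H_2(Y)$ modulo odd torsion. Choose a basis of $H_4(Y)$ whose elements map to zero or to distinct basis elements of $S$. Finally, after a change of basis of the $3$-chains, $w$ is zero, or a free generator, or the $3$-cell of the summand generated by $b$.

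Thus there is a chain equivalence $C(Y)\to C(W)$ commuting with $\Sq^2$, where $W$ is simply connected and
\[\Sigma W=P^5(H)\vee Z\vee(A\cup_\alpha e^6).\]
Here $A=*$ if $w=0$, and $A=S^4$ if $w\neq0=t$. For $t\neq0$ we have $A=C^5_r$ if $b\in S$, and $A=P^4(2^r)$ otherwise. The space $W$ exists because $\te$ desuspends to $\pi_4(P^3(2^r))$ \cite[Proposition 11.1.12]{Baues}. Lemma \ref{lem:sc} gives a map $\Sigma M\to\Sigma W$ which is bijective on $H_k$ for $k\geq3$.

By Lemma \ref{lem:additive} we can choose the coordinates $x_i$ so that, among those with $n_i=3^r$, exactly one has $\kappa(x_i)\neq0$ if $r\in R$, and none otherwise. Add the maps of Lemma \ref{lem:oddMoore}, the suspensions of the maps $x_i\colon M\to S^1$, and the map to $\Sigma W$. We obtain
\[\Sigma M\to K'=\big(\bigvee S^2\big)\vee P^3(H')\vee\Sigma W\vee\bigvee_{r\in R}\big(P^3(3^r)\cup_{\omega_r}e^6\big).\]
This map is bijective on $H_k$ for $k\leq5$, and sends the top class to the sum of the $6$-cells.

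Let $K$ be the complex in the theorem. The identity of the $5$-skeleton extends to a $5$-connected map $K\to K'$, also sending the top class to the sum of the $6$-cells. The only obstruction to lifting $\Sigma M\to K'$ to $K$ is the image of the top class in $\pi_6(K',K)=H_6(K',K)$, and this is zero. The lift is a homology isomorphism, hence a homotopy equivalence.
\end{proof}

\section{Some Applications}\label{sec:appl}

\subsection{Wildness}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Write $V=\Z^d/2$. Let $(v_i)$ be the disjoint union of bases of the $V_r$. Put $n_i=2^r$ if $v_i$ belongs to the basis of $V_r$, and choose lifts $\tilde v_i\in\Z^d$. Consider the spin manifold
\[M'=\big(\#_d\,S^3\times S^2\big)\ \#\ \big(\#_i\,L_{n_i}^{(3)}\times S_i^2\big).\]
Then $H_2(M')=\Z^d\oplus\bigoplus_i\Z[S_i^2]$ consists of spherical classes. If $x_i$ is the generator of $H^1(L^{(3)}_{n_i};\Z/n_i)$, then $x_i\delta x_i$ is Poincar\'e dual to $[S_i^2]$ mod $2$.

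Represent the classes $[S_i^2]-\tilde v_i$ by disjoint embedded spheres. Their normal bundles are trivial, as $M'$ is spin. Let $M=M(\mathcal V)$ be the result of surgery on them, and let $X$ be the trace. It is obtained from either end by attaching $3$-handles. So $X$ and $M$ are spin, $H_1(M)=H_1(X)=H_1(M')$, and $H_2(X)=\Z^d$. The spheres form a basis of a direct summand of $H_2(M')$. By duality, the map $H_3(M')\to H_3(X,M)$, which records intersection numbers with the spheres, is onto. Therefore $H_2(M)\to H_2(X)$ is bijective.

The classes $x_i$ extend over $X$, and $[M]=[M']$ in $H_5(X)$. Hence on $M$ the class $x_i\delta x_i$ is dual mod $2$ to $v_i$. Since $H^3(M;\Z)\cong\Z^d$ is torsion free, $\p_r$ has no indeterminacy. By Lemma \ref{lem:additive},
\[\big(H^3(M;\Z)/2;\ \operatorname{im}\p_1,\dots,\operatorname{im}\p_k\big)\cong\mathcal V.\]
By Theorem \ref{thm:spin}(1), this system is an invariant of $\Sigma M$.

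Conversely, an isomorphism of systems lifts to isomorphisms of the groups $\Z^d$ and $(\Z/2^r)^{\dim V_r}$. Split the cochain complexes into elementary complexes, compatibly with the $x_i$. These lifts then extend to a block diagonal chain equivalence, which commutes with all $\p_r$ by Lemma \ref{lem:additive}. Also $\kappa=0$. Theorem \ref{thm:spin}(1) gives an equivalence of the suspensions.

Finally, to a pair of endomorphisms of a vector space $G$ associate five subspaces of $G\oplus G$: the two axes, the diagonal and the two graphs. Two such systems are isomorphic exactly when the pairs are simultaneously conjugate.
\end{proof}

\subsection{Reduced $K$-groups and cohomotopy}

\begin{proof}[Proof of Corollary \ref{cor:appl}]
By \cite{ACS}, stabilization $\pi^3(X)\to\pi_s^3(X)$ is an isomorphism for every $5$-dimensional CW-complex $X$. So both groups can be computed from the stable splitting in Theorem \ref{thm:spin}(3).

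For $\widetilde K$, each $S^2$ and each $S^4$ contributes $\Z$, while $P^2(H)$ and $P^4(H)$ each contribute $H$. For $\pi^3_s$, each $S^3$ contributes $\Z$, each $S^4$ and the sphere $S^5$ contribute $\Z/2$, and $P^3(T)$ and $P^4(H)$ contribute $T$ and $H/2H$. The other summands contribute nothing.
\end{proof}

\end{document}
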